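\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\mathtt m}
\newcommand{\td}{\mathtt d}
\newcommand{\tL}{\mathtt L}
\newcommand{\bj}{\mathbf j}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\jj}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Longer stability times for the beam equation}
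\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long small solutions of the semilinear beam equation on the circle stay small, the mass being the only parameter. For almost every mass, all data of size $\delta$ and Sobolev index $p$ are stable up to times $\delta^{-c\sqrt p}$, on a ball whose radius is independent of $p$. The previous exponent, due to Feola and Massetti, was of order $p^{1/3}$. For Fourier decay $\exp(-s\ln^q|j|)$ we reach times $\exp(c|\ln\delta|^{(3q-1)/(2q)})$. If the quadratic term of the equation does not vanish, the Sobolev exponent becomes linear in $p$, as for equations with infinitely many parameters, outside an explicit set of data of relative measure $O(\delta^{1/16})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about small real solutions of the beam equation
\begin{equation}\label{beam}
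\partial_{tt}\psi+\partial_{xxxx}\psi+\tm\psi+F'(\psi)=0,\qquad x\in\T=\R/2\pi\Z,\quad \tm\in[1,2],
\end{equation}
where $F(y)=\sum_{d\ge3}F_dy^d$ is a real power series with positive radius of convergence. We ask how long a solution that starts with norm $\delta$ keeps a norm comparable with $\delta$. The local theory gives a time of order $\delta^{-1}$. Longer times come from Birkhoff normal forms. They depend on the available lower bounds for integer combinations of the frequencies
\[
\omega_j=\sqrt{j^4+\tm},\qquad j\in\Z .
\]

For many one-dimensional equations with parameters, Bambusi \cite{Bam} and Bambusi and Gr\'ebert \cite{BG06} showed that any time $\delta^{-r}$ is reached if the Sobolev index $p$ is large enough. It is then natural to ask how $r$ grows with $p$. Biasco, Massetti and Procesi \cite{BMP} obtained linear growth for the Schr\"odinger equation with a convolution potential. They use the Diophantine condition of Bourgain \cite{Bou05}, which is available because the potential supplies one parameter for each frequency. With a single parameter the known exponents are much smaller. For \eqref{beam}, Feola and Massetti \cite{FM} obtained $r\sim p^{1/3}$, and we know of no later improvement. Recent results on other one-parameter families have $r\sim p^{1/5}$ (Klein--Gordon, \cite{FM26}) and $r\sim p^{1/7}$ (fractional Schr\"odinger, \cite{YLb}).

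For smoother data, super-polynomial times were found by Faou and Gr\'ebert \cite{FG}. Put $\tL=\ln(1/\delta)$. For Fourier decay $\exp(-s\ln^q|j|)$ with $1<q\le2$, the time in \cite{FM} is $\exp(c\tL(\ln\tL)^{(q-1)/2})$. Yu and Li \cite{YLa,YLc} improved the exponent to a higher power of $\tL$. The best time we know for the beam equation is $\exp(c\tL^{3q/(2q+1)})$, proved in \cite{YLc}. There the parameter multiplies $\partial_x^4$, and a rescaling of time turns it into the mass.

The initial datum is another source of parameters, since the nonlinearity shifts the frequencies. Bourgain \cite{Bou00} used this to treat most small data of Schr\"odinger equations. Bernier, Faou and Gr\'ebert \cite{BFG} developed the idea into rational normal forms; see also \cite{LX,BCGW}.

We now state the results. For $p\ge1$, $s\ge0$ and $q>1$, let $\mathtt h_{s,p}$ be the space of complex sequences with
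\[
\|u\|_{s,p}^2:=\sum_{j\in\Z}\jj j^{2p}e^{2s\lambda(j)}|u_j|^2<\infty,
\]
where, as in \cite{FM},
\[
\jj j:=\max\{2,|j|\},\qquad \lambda(j):=\ln^q(2+\max\{1,|j|\}).
\]
We identify functions with their Fourier coefficients and describe a solution of \eqref{beam} by
\begin{equation}\label{udef}
u_j=\tfrac1{\sqrt2}\big(\omega_j^{1/2}\psi_j+\ii\,\omega_j^{-1/2}\partial_t\psi_j\big).
\end{equation}
Since $\frac14\jj j^2\le\omega_j\le\frac{17}{16}\jj j^2$, one has
\begin{equation}\label{equiv}
\tfrac12\|u\|_{s,p}\le\|\psi\|_{s,p+1}+\|\partial_t\psi\|_{s,p-1}\le4\|u\|_{s,p}.
\end{equation}
The \emph{stability time} $T_{s,p}(\delta)$ is the supremum of the $T$ such that every solution with $\|u(0)\|_{s,p}\le\delta$ exists and satisfies $\|u(t)\|_{s,p}\le2\delta$ for $|t|\le T$.

For $0<\gamma<1$, Definition \ref{def:dioph} gives a set of masses $\fM_\gamma\subset[1,2]$ whose complement has measure at most $C\gamma$, with $C$ absolute. So almost every mass belongs to some $\fM_\gamma$.

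\begin{theorem}{\bf (Sobolev stability).}\label{thm:sob}
There is $\delta_0>0$, depending only on $F$, with the following property. Let $\tm\in\fM_\gamma$, $p\ge1$ and $0<\delta\le\delta_0$, and assume
\begin{equation}\label{small}
\eps:=2^{-(p-1)/10}\,\delta/\delta_0\le\gamma^{12\sqrt p}.
\end{equation}
Then
\[
T_{0,p}(\delta)\ge\eps^{-\sqrt{p-1}/40}\ge(\delta_0/\delta)^{\sqrt{p-1}/40}.
\]
\end{theorem}

Condition \eqref{small} is automatic for large $p$. The regularity can therefore be chosen freely as a function of $\delta$.

\begin{corollary}{\bf (Sobolev stability: optimization).}\label{cor}
There is $\bar\delta=\bar\delta(F,\gamma)>0$ such that, for all $\tm\in\fM_\gamma$, $\delta\le\bar\delta$ and $p\ge1$,
\[
\ln T_{0,p}(\delta)\ge\tfrac1{40}(p-1)^{1/2}\ln(\delta_0/\delta)+\tfrac{\ln2}{400}(p-1)^{3/2}.
\]
In particular, $p=1+\ln(\delta_0/\delta)$ gives $T_{0,p}(\delta)\ge\exp\big(\frac1{40}\ln^{3/2}(\delta_0/\delta)\big)$.
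\end{corollary}

\begin{theorem}{\bf (Sub-exponential stability).}\label{thm:sub}
Let $s>0$ and $q>1$. There are $c=c(s,q)>0$ and $\delta_1=\delta_1(s,q,\gamma,F)>0$ such that, for all $\tm\in\fM_\gamma$, $p\ge1$ and $\delta\le\delta_1$,
\[
T_{s,p}(\delta)\ge\exp\Big(c\,\big(\ln(1/\delta)\big)^{\frac{3q-1}{2q}}\Big).
\]
\end{theorem}

The last result reaches an exponent linear in $p$, at the price of excluding a thin set of data.

\begin{theorem}{\bf (Linear exponent for most data).}\label{thm:most}
Assume $F_3\ne0$, and let $\tm\in\fM_\gamma$ and $p\ge1$. There are an integer $N=N(p)$ and constants $C,\delta_2>0$ such that, for each $\delta\le\delta_2$, there is a closed set $\cE_\delta\subset\mathtt h_{0,p}$ with the following properties.

\smallskip\noindent
$(i)$ Fix the coordinates $u_j$, $j\notin\{1,\dots,N\}$, arbitrarily. The set of $(u_1,\dots,u_N)\in\C^N$ with $\max_{1\le j\le N}|u_j|\le\delta$ and $u\in\cE_\delta$ has Lebesgue measure at most $C\delta^{2N+1/16}$.

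\smallskip\noindent
$(ii)$ If $\|u(0)\|_{0,p}\le\delta$ and $u(0)\notin\cE_\delta$, then for $|t|\le\delta^{-1-p/1280}$ the solution exists and satisfies
\[
\|u(t)\|_{0,p}\le2\delta,\qquad
\sum_{j\in\Z}\jj j^{2p}\,\big||u_j(t)|^2-|u_j(0)|^2\big|\le C\delta^{5/2}.
\]
\end{theorem}

\subsection*{Remarks on the results}
\begin{enumerate}[a),leftmargin=*]
\item \emph{Comparison in the Sobolev case.} By \eqref{equiv}, data with $\|\psi\|_{s,p+1}+\|\partial_t\psi\|_{s,p-1}\le\delta/4$ keep this quantity below $8\delta$ up to time $T_{s,p}(\delta)$. This is the formulation used in \cite{FM}. Theorem 1.1 there needs $\delta\lesssim\gamma^{\mathtt cp}$ and gives the exponent $1+(p-1)^{1/3}/\mathtt c$. Its Corollary 1.2 takes $p\sim\tL^{3/5}$ and gives $\exp(c\tL^{6/5})$. For the same $p$, Corollary \ref{cor} gives $\exp(c\tL^{13/10})$. As in \cite{FM}, the weight forces $\|u\|_{\ell^2}\le2^{-p}\delta$. We have not optimized the numerical constants.

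\item \emph{The lack of parameters.} The Diophantine condition of \cite{FM} raises a product over the modes to the power $\td(\td+2)$, where $\td$ is the number of modes involved. We prove a condition of the same type with a power linear in $\td$. We also compute the normal form without reference to any weight, which is why the constants are uniform in $p$.

\item \emph{Comparison in the sub-exponential case.} One has $\frac{3q-1}{2q}>\frac{3q}{2q+1}$ for all $q>1$; for $q=2$ the values are $5/4$ and $6/5$. The scale of \cite{YLc} is shown there to be sharp in a class of equations whose divisors are bounded in terms of the largest mode. The beam equation does better because its divisors are bounded in terms of the product of the modes.

\item \emph{Most data.} Let $u(0)=\delta g$, where $g$ is a random sequence with independent coordinates and $g_1,\dots,g_N$ have bounded densities. By $(i)$, the probability that $\|g\|_{0,p}\le1$ and $u(0)\in\cE_\delta$ is $O(\delta^{1/16})$. Modulating the frequencies by low modes, and dividing by action-dependent frequencies, are ideas from \cite{Bou00,BFG,BCGW}. Building approximate integrals directly, with parity removing the obstructions, is classical in finite dimension; see \cite{Gio}. The new ingredient is Proposition \ref{prop:twist}, whose exponent does not depend on the order of the interaction.

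\item \emph{What is not proved.} We do not obtain an exponent linear in $p$ for \emph{all} data, and we prove no upper bound on $T_{0,p}$. The linear exponent would follow from the argument of Section \ref{sec:sob} if, in the notation of Section \ref{sec:div}, $|\omega\cdot\ell|\ge c_{|\ell|}\Pi(\ell)^{-\tau}$ held with a fixed $\tau$. We have not been able to decide whether this is true for almost every mass.
\end{enumerate}

\section{Spaces of Hamiltonians and Lie series}

\subsection{Hamiltonian structure}
In the variables \eqref{udef}, equation \eqref{beam} reads $\dot u=X_H(u)$, where
\[
X_H(u)_j=-\ii\,\partial_{\bar u_j}H,\qquad H=D+G^{(0)},\qquad
D=\sum_j\omega_j|u_j|^2,\qquad G^{(0)}=\frac1{2\pi}\int_\T F(\psi)\,dx.
\]
The symplectic form is $\varpi(\zeta,\zeta')=\ii\sum_j(\zeta_j\bar\zeta_j'-\bar\zeta_j\zeta_j')$, so that $\varpi(X_H,\cdot)=dH$. With $z_{(j,+)}=u_j$ and $z_{(j,-)}=\bar u_j$, the Poisson bracket is
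\[
\{P,Q\}=dP[X_Q]=-\ii\sum_{j,\sigma}\sigma\,\partial_{z_{(j,\sigma)}}P\;\partial_{z_{(j,-\sigma)}}Q .
\]

Let $\cJ_n$ be the set of tuples $\bj=((j_i,\sigma_i))_{i=1}^{n+2}$ in $\Z\times\{\pm1\}$ with zero momentum, $\sum_i\sigma_ij_i=0$. We call $n$ the \emph{order} of $\bj$. We write $z_\bj=\prod_iz_{(j_i,\sigma_i)}$, and $\bar\bj$ for the tuple with all signs reversed. Define $k(\bj)\in\Z^\Z$, $\ell(\bj)\in\Z^\N$ (with $0\in\N$) and the divisor $\Omega(\bj)$ by
\[
k(\bj)_j=\sum_{i:\,j_i=j}\sigma_i,\qquad \ell(\bj)_a=\sum_{i:\,|j_i|=a}\sigma_i,\qquad
\Omega(\bj)=\omega\cdot k(\bj)=\omega\cdot\ell(\bj).
\]
Then $\{z_\bj,D\}=-\ii\Omega(\bj)z_\bj$. We call $\bj$ \emph{resonant} if $\ell(\bj)=0$. In that case $z_\bj$ commutes with $\|u\|_{s,p}^2$, because the weights are even.

Let $j_1^*\ge j_2^*\ge\cdots$ be the numbers $|j_i|$ in decreasing order, and put
\[
\mu(\bj):=\prod_{i\ge3}\jj{j_i^*}\ge2^n .
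\]
Zero momentum gives $j_1^*\le\sum_{i\ge2}j_i^*\le(n+1)j_2^*$.

\subsection{Spaces of Hamiltonians}
We measure Hamiltonians by the supremum of their coefficients, as in \cite{FG,YLc}.

\begin{definition}{\bf (Hamiltonians).}
A \emph{Hamiltonian} is a series $G=\sum_{n\ge1}G_n$, with $G_n=\sum_{\bj\in\cJ_n}G_\bj z_\bj$, whose coefficients are invariant under permutations and satisfy $G_{\bar\bj}=\overline{G_\bj}$. For $\rho>0$ we set
\[
|G_n|_\infty=\sup_{\bj\in\cJ_n}|G_\bj|,\qquad |G|_\rho=\sum_{n\ge1}(n+2)|G_n|_\infty\,\rho^n .
\]
\end{definition}

If $|G|_\rho<\infty$, then $G$ is real analytic on $\{2\|u\|_{\ell^1}<\rho\}$ and is bounded there by $\rho^2|G|_\rho$. The coefficients of $G^{(0)}$ are $F_{n+2}\prod_i(2\omega_{j_i})^{-1/2}$. They are real, and $|G^{(0)}|_\rho\le C\rho$ for small $\rho$, with $C$ depending only on $F$.

The phase space enters only through the quantity
\[
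\Theta(\bj):=\frac{v_{j_1^*}}{\prod_{i\ge2}v_{j_i^*}},\qquad v_j:=\jj j^{p-1}e^{s\lambda(j)},
\]
which is estimated in Lemma \ref{lem:weights}.

\begin{lemma}{\bf (Vector fields).}\label{lem:vf}
For every Hamiltonian $G$ and $n\ge1$,
\[
\|X_{G_n}(u)\|_{s,p}\le2(n+2)\,6^n\sup_{\bj\in\cJ_n}\big(|G_\bj|\Theta(\bj)\big)\,\|u\|_{s,p}^{n+1},
\]
and the corresponding bound holds for the associated multilinear map.
\end{lemma}

\begin{proof}
One has $X_{G_n}(u)_j=-\ii(n+2)\sum_{\bj'}G_{\bj',(j,-)}z_{\bj'}$. Since $v$ is even and nondecreasing in $|j|$, we have $v_j\le\Theta(\bj',(j,-))\prod_iv_{j_i'}$. Hence $v_j|X_{G_n}(u)_j|$ is at most $(n+2)\sup(|G_\bj|\Theta)$ times the $j$-th entry of the $(n+1)$-fold convolution of
\[
U_j=v_j(|u_j|+|u_{-j}|),\qquad \|U\|_{0,1}\le2\|u\|_{s,p}.
\]
By Cauchy--Schwarz, $\|U\|_{\ell^1}\le\frac32\|U\|_{0,1}$. Young's inequality and $\jj{j+j'}\le\jj j+\jj{j'}$ then give $\|U*V\|_{0,1}\le3\|U\|_{0,1}\|V\|_{0,1}$. Apply this $n$ times.
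\end{proof}

\subsection{Graded Poisson structure}
Write $L_SG=\{G,S\}$.

\begin{lemma}{\bf (Lie series).}\label{lem:lie}
Orders add under the Poisson bracket. Moreover, for $\alpha>0$ and $h\ge1$,
\[
\frac1{h!}|L_S^hG|_{\rho e^{-\alpha}}\le\Big(\frac{4|S|_\rho}{\alpha}\Big)^h|G|_\rho .
\]
If $G$ has real coefficients and $S$ has imaginary ones, then $L_SG$ has real coefficients.
\end{lemma}

\begin{proof}
Before symmetrization, the coefficient of $z_{\bj'}z_{\bj''}$ in $\{G_n,S_{n'}\}$ is
\begin{equation}\label{bracket}
-\ii(n+2)(n'+2)\sum_{j,\sigma}\sigma\,G_{\bj',(j,\sigma)}\,S_{\bj'',(j,-\sigma)} .
\end{equation}
This gives the first and last assertions. By zero momentum the sum has at most two terms. Therefore
\[
|L_SG|_{\rho e^{-\alpha}}\le2\sup_{n\ge2}\big((n+2)e^{-\alpha n}\big)|G|_\rho|S|_\rho\le\frac4{e\alpha}|G|_\rho|S|_\rho .
\]
Apply this $h$ times with $\alpha/h$ in place of $\alpha$, and use $(h/e)^h\le h!$.
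\end{proof}

\section{Small divisors}\label{sec:div}

For a finitely supported integer vector $\ell$, indexed by $\N$ or by $\Z$, let $\td(\ell)$ be its number of nonzero entries, and set
\[
|\ell|=\sum_a|\ell_a|,\qquad \Pi(\ell)=\prod_a\jj a^{|\ell_a|}\ge2^{\td(\ell)} .
\]
For $t>1$ we have
\begin{equation}\label{summable}
\sum_\ell\Pi(\ell)^{-t}=\prod_a\Big(1+\frac2{\jj a^t-1}\Big)<\infty .
\end{equation}
We extend the frequencies to $\R$ by $\omega(x)=\sqrt{x^4+\tm}$. This function is convex, since $\omega''(x)=2x^2(x^4+3\tm)/\omega(x)^3$.

\subsection{The linear frequencies}

\begin{definition}{\bf (Diophantine masses).}\label{def:dioph}
$\fM_\gamma$ is the set of $\tm\in[1,2]$ such that
\[
|\omega\cdot\ell|\ge\gamma^{\td(\ell)-1}\,\Pi(\ell)^{-2\td(\ell)-5}
\]
for every nonzero, finitely supported $\ell\in\Z^\N$.
\end{definition}

\begin{proposition}{\bf (Measure estimates).}
The set $[1,2]\setminus\fM_\gamma$ has measure at most $C\gamma$, with $C$ absolute.
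\end{proposition}

\begin{proof}
Fix $\ell$ with support $a_1<\dots<a_\td$. Write $\Pi=\Pi(\ell)$, $f(\tm)=\omega\cdot\ell$ and $x_i=\omega_{a_i}^{-2}\in(0,1]$. Then
\[
f^{(h)}=c_h\sum_i\ell_{a_i}\omega_{a_i}x_i^h,\qquad c_h=\prod_{0\le i<h}(\tfrac12-i),\qquad|c_h|\ge\tfrac14 .
\]
This is the Vandermonde system of \cite{Bam,FM}. We need only one row of its inverse. Write $\prod_{i\ge2}(x-x_i)=\sum_{h<\td}q_hx^h$, so that $\sum|q_h|\le2^{\td-1}$ and
\[
\sum_{h<\td}\frac{q_h}{c_h}f^{(h)}=\ell_{a_1}\omega_{a_1}\prod_{i\ge2}(x_1-x_i).
\]
For $i\ge2$ we have $x_1-x_i\ge a_i^3/(a_i^4+2)^2\ge\jj{a_i}^{-6}$. Hence, for every $\tm\in[1,2]$,
\begin{equation}\label{deriv}
\max_{h<\td}|f^{(h)}(\tm)|\ge2^{-\td-1}\prod_{i\ge2}\jj{a_i}^{-6}\ge\Pi^{-7}.
\end{equation}

Put $\theta=\gamma\Pi^{-2}$ and $\eta_h=\Pi^{-7}\theta^{\td-1-h}$. The condition to be ensured is $|f|\ge\eta_0$. If it fails at $\tm$, then by \eqref{deriv} there is $h\le\td-2$ with
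\[
|f^{(h)}(\tm)|<\eta_h,\qquad|f^{(h+1)}(\tm)|\ge\eta_{h+1}.
\]
By Lemma \ref{lem:zeros}, $[1,2]$ splits into at most $\td$ intervals on which $f^{(h)}$ is monotone. In each of them, these two inequalities hold on a set of measure at most $2\eta_h/\eta_{h+1}=2\theta$. So $\ell$ excludes a set of measure at most $2\td^2\gamma\Pi^{-2}\le C\gamma\Pi^{-3/2}$. Now sum over $\ell$ using \eqref{summable}.
\end{proof}

\begin{lemma}{\bf (Divisors of monomials).}\label{lem:div}
Let $\tm\in[1,2]$ and $\bj\in\cJ_n$ with $n\ge1$.

\noindent$(i)$ If $n=1$, then $|\Omega(\bj)|\ge1/2$.

\noindent$(ii)$ If $|\Omega(\bj)|<1$, then $\Pi(\ell(\bj))\le\Pi(k(\bj))\le\mu(\bj)^5$.

\noindent$(iii)$ If $\tm\in\fM_\gamma$ and $\bj$ is not resonant, then $|\Omega(\bj)|\ge\gamma^{n+1}\mu(\bj)^{-10n-45}$.
\end{lemma}

\begin{proof}
$(i)$ The three moduli are $a+b\ge a\ge b\ge0$. Up to a global sign, every sign pattern gives $|\Omega|\ge1$ except possibly $\omega_{a+b}-\omega_a-\omega_b$. This equals $-\sqrt\tm$ if $b=0$. If $b\ge1$, convexity shows that it is at least $\omega_2-2\omega_1\ge\sqrt{18}-2\sqrt3>1/2$.

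$(ii)$ The first inequality is clear. Order the entries so that $|j_i|=j_i^*$. Recall that a sum of numbers $\ge2$ is at most their product.

Suppose first that $|j_1|=|j_2|$ and $\sigma_1=-\sigma_2$. If $j_1=j_2$, these two entries cancel in $k(\bj)$, and $\Pi(k)\le\mu$. If $j_1=-j_2$, zero momentum gives $2|j_1|\le\mu$, and $\Pi(k)\le\mu^3$.

In all other cases, $j^2\le\omega_j\le j^2+\sqrt2$ gives $|\sigma_1\omega_{j_1}+\sigma_2\omega_{j_2}|\ge2|j_1|-1-\sqrt2$. Hence
\[
2|j_1|\le2+\sqrt2+\tfrac{17}{16}\mu^2\le2\mu^2,
\]
and $\Pi(k)\le\jj{j_1}^2\mu\le\mu^5$.

$(iii)$ Combine $(ii)$ with Definition \ref{def:dioph} and $\td(\ell(\bj))\le n+2$.
\end{proof}

\subsection{The modulated frequencies}
This subsection is needed only for Theorem \ref{thm:most}. For $j\in\Z$ and $x\in\R$ put
\begin{equation}\label{Delta}
\begin{aligned}
\Delta_j^\pm(x)&:=\omega(j\pm x)^2-(\omega_j\pm\omega(x))^2\\
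&\phantom{:}=6j^2x^2-\tm\pm\big(4jx(j^2+x^2)-2\omega_j\omega(x)\big).
\end{aligned}
\end{equation}
By Lemma \ref{lem:div}$(i)$, $|\Delta_j^\pm|\ge1/4$ on $\Z$. In Lemma \ref{lem:quartic} we will see that the actions $I_j=|u_j|^2$ shift the frequencies by $AI$, where $A$ is a symmetric matrix with
\begin{equation}\label{A}
A_{aj}=\frac1{\omega_a\omega_j}\Big[6F_4-9F_3^2\Big(\frac1\tm+\frac1{\Delta_j^+(a)}+\frac1{\Delta_j^-(a)}\Big)\Big],\qquad a\ne j .
\end{equation}
The next result says that finitely many low actions move every divisor.

\begin{proposition}{\bf (Transversality).}\label{prop:twist}
Let $F_3\ne0$, $\tm\in[1,2]$, $K\ge1$ an integer and $N=13K+1$. There is $c>0$ such that, for every $k\in\Z^\Z$ with $|k|\le K$ whose support is not contained in $\{0\}$,
\[
\max_{1\le a\le N}|(Ak)_a|\ge c\,\Pi(k)^{-14}.
\]
\end{proposition}

\begin{proof}
The constants in this proof depend only on $K,\tm,F$. Let $S$ be the support of $k$, $\td=\td(k)$, and $c_*=1/\tm-2F_4/(3F_3^2)$. Define
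\[
\cN(x)=\sum_{i\in S}\frac{k_i}{\omega_i}\Big(c_*+\frac1{\Delta_i^+(x)}+\frac1{\Delta_i^-(x)}\Big)\prod_{i'\in S}\Delta_{i'}^+(x)\Delta_{i'}^-(x),
\]
with the denominators cancelled against the product. For $1\le a\le N$ we have $|\Delta_i^\pm(a)|\le C\jj i^3$. So \eqref{A} gives
\begin{equation}\label{AN}
|(Ak)_a|\ge c\,\Pi(k)^{-6}|\cN(a)|\qquad\text{for }a\in B:=\{1,\dots,N\}\setminus S .
\end{equation}

By \eqref{Delta}, $\cN$ belongs to the finite-dimensional space $V$ of functions $P_1(x)+P_2(x)\omega(x)$, where $P_1,P_2$ are polynomials of degrees at most $6K$ and $6K-2$. A nonzero element of $V$ has at most $12K$ real zeros. Indeed these are zeros of $P_1^2-(x^4+\tm)P_2^2$, which is a nonzero polynomial because $x^4+\tm$ is not a square. Since $\#B\ge12K+1$, the maximum modulus over $B$ is a norm on $V$. There are only finitely many possible sets $B$, so
\begin{equation}\label{norms}
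\max_{a\in B}|\cN(a)|\ge c\max_{|x|\le1}|\cN(x)| .
\end{equation}

Let $j$ be a nonzero element of $S$ of smallest modulus. By Lemma \ref{lem:poles} there is $x_j\in[-1,1]$ at which $\Delta_j^+$ vanishes, while all other factors $\Delta_i^\pm$ have modulus at least $1/(64j^2)$. Only one term of $\cN$ survives at $x_j$, and
\[
|\cN(x_j)|\ge\omega_j^{-1}(64j^2)^{-(2\td-1)}\ge c|j|^{-4\td}.
\]
By the choice of $j$ we have $\Pi(k)\ge|j|^{\max\{1,\td-1\}}\ge|j|^{\td/2}$. Hence $|\cN(x_j)|\ge c\,\Pi(k)^{-8}$. Combine this with \eqref{AN} and \eqref{norms}.
\end{proof}

\section{Homological equation and a normal form step}

Fix $0<\kappa\le1/2$. We divide only by divisors of modulus at least $\kappa$, so no regularity is lost.

\begin{lemma}{\bf (Normal form step).}\label{lem:step}
Let $G$ be a Hamiltonian with real coefficients, let $h\ge1$ and $\alpha>0$, and assume $\theta:=4|G|_\rho/(\kappa\alpha)\le1/2$. Let $Y$ be the part of $G_h$ supported on $|\Omega(\bj)|\ge\kappa$, and define $S$ by $S_\bj=\ii Y_\bj/\Omega(\bj)$. Then $|S|_\rho\le|G|_\rho/\kappa$ and
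\[
e^{L_S}(D+G)=D+G^+,\qquad|G^+|_{\rho e^{-\alpha}}\le(1+4\theta)|G|_\rho .
\]
The Hamiltonian $G^+$ has real coefficients and agrees with $G-Y$ up to order $h$.
\end{lemma}

\begin{proof}
The Hamiltonian $S$ has imaginary coefficients and solves the homological equation $\{D,S\}=-Y$. Hence
\begin{equation}\label{Gplus}
G^+=G-Y+\sum_{i\ge1}L_S^i\Big(\frac G{i!}-\frac Y{(i+1)!}\Big).
\end{equation}
The terms of the sum have order greater than $h$. By Lemma \ref{lem:lie} they have real coefficients and total norm at most $2|G|_\rho\sum_{i\ge1}\theta^i\le4\theta|G|_\rho$. Also $|G-Y|_\rho\le|G|_\rho$.
\end{proof}

\section{The iterative scheme}

\begin{theorem}{\bf (Birkhoff normal form).}\label{thm:bnf}
There is $\rho_0>0$, depending only on $F$, with the following property. Let $\tm\in[1,2]$, $0<\kappa\le1/2$, let $r\ge2$ be an integer, and put $\rho=\rho_0\kappa/r^2$. There are Hamiltonians $S_1,\dots,S_r$, with $S_h$ of order $h$, and a Hamiltonian $G=\sum_{n\ge2}G_n$ with real coefficients, such that
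\[
e^{L_{S_r}}\cdots e^{L_{S_1}}H=D+G,\qquad
|G|_\rho\le\frac\kappa{50r^2},\qquad|S_h|_\rho\le\frac1{50r^2},\qquad|S_1|_\infty\le2|F_3| .
\]
Moreover $G_\bj=0$ whenever $\bj$ has order at most $r$ and $|\Omega(\bj)|\ge\kappa$.
\end{theorem}

\begin{proof}
Put $\varrho_h=\rho e^{1-h/r}$. Choose $\rho_0$ so that $g_0:=|G^{(0)}|_{\varrho_0}\le\kappa/(100r^2)$. For $h=1,\dots,r$, apply Lemma \ref{lem:step} to $G^{(h-1)}$ at order $h$, with radius $\varrho_{h-1}$ and $\alpha=1/r$. Call the outputs $S_h$ and $G^{(h)}$, and put $g_h=|G^{(h)}|_{\varrho_h}$.

As long as $g_{h-1}\le2g_0$, we have $\theta\le2/(25r)$. So by induction
\[
g_h\le\big(1+\tfrac8{25r}\big)^hg_0\le2g_0 .
\]
Set $G=G^{(r)}$. By Lemma \ref{lem:div}$(i)$, the first step removes all terms of order one, and $|S_1|_\infty\le2|F_3|$.
\end{proof}

We now evaluate this normal form on a phase space $\mathtt h_{s,p}$. Given $\delta>0$, put
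\[
\vartheta(\bj):=\Theta(\bj)\,(18\delta/\rho)^n\quad(\bj\in\cJ_n),\qquad
\bar\vartheta:=\sup_{n\ge2}\sup_{\cJ_n}\vartheta,\qquad\Theta_1:=\sup_{\cJ_1}\Theta .
\]
Lemma \ref{lem:weights} shows that $\Theta_1<\infty$. By Lemma \ref{lem:vf}, every Hamiltonian $P$ satisfies
\begin{equation}\label{vf}
\|X_P(u)\|_{s,p}\le6\delta\,|P|_\rho\sup_{P_\bj\ne0}\vartheta(\bj)\qquad\text{for }\|u\|_{s,p}\le3\delta .
\end{equation}

\begin{proposition}{\bf (Conjugacy and stability).}\label{prop:time}
In the setting of Theorem \ref{thm:bnf}, assume $\bar\vartheta\le1$ and $|F_3|\Theta_1\delta\le10^{-4}$.

\smallskip\noindent
$(i)$ There is a smooth map $\Psi$ on $\{\|u\|_{s,p}<5\delta/2\}$ with
\begin{equation}\label{near}
\|\Psi(u)-u\|_{s,p}\le648|F_3|\Theta_1\delta^2+\bar\vartheta\delta/30\le\delta/10
\end{equation}
such that, for every solution $u(t)$ in this ball, $y=\Psi(u)$ satisfies
\begin{equation}\label{yeq}
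\dot y_j=-\ii\omega_jy_j+X_G(y)_j,\qquad j\in\Z .
\end{equation}

\noindent
$(ii)$ Let $\vartheta_*$ be the supremum of $\vartheta(\bj)$ over the non-resonant $\bj\in\cJ_n$ such that either $n>r$, or $2\le n\le r$ and $|\Omega(\bj)|<\kappa$. Then $T_{s,p}(\delta)\ge1/\vartheta_*$.
\end{proposition}

\begin{proof}
$(i)$ Let $\mathcal B$ be the open ball of radius $3\delta$ in $\mathtt h_{s,p}$. Applying $\vartheta\le1$ to a tuple in $\cJ_2$ with all $j_i=0$ gives $18\delta\le v_0\rho$. So on $\mathcal B$ we have $2\|u\|_{\ell^1}\le9\delta/v_0\le\rho/2$, and all the Hamiltonians $G^{(h)}$ converge there. By Lemma \ref{lem:vf} and \eqref{vf}, $X_{G^{(0)}}$ is bounded and smooth on $\mathcal B$. Hence \eqref{beam} is locally well posed in $\mathcal B$, and a solution continues as long as it stays in a smaller ball.

The same two estimates give, on $\mathcal B$,
\[
\|X_{S_1}\|_{s,p}\le648|F_3|\Theta_1\delta^2,\qquad
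\sum_{h=2}^r\|X_{S_h}\|_{s,p}\le\frac{6(r-1)}{50r^2}\bar\vartheta\delta\le\frac{\bar\vartheta\delta}{30}.
\]
Let $\Phi_h^t$ be the flow of $X_{S_h}$. Then $\Psi=\Phi_r^{-1}\circ\dots\circ\Phi_1^{-1}$ is well defined, preserves $\varpi$ and satisfies \eqref{near}. All the trajectories involved stay in $\mathcal B$.

The quadratic form $D$ is bounded on $\mathtt h_{s,p}$, since $p\ge1$. Expand $(D+G^{(h-1)})\circ\Phi_h^t$ in $t$ by Taylor's formula. The remainder tends to zero by Lemma \ref{lem:lie}, so the value at $t=1$ is $D+G^{(h)}$. Thus $H=(D+G)\circ\Psi$.

If $u(0)\in\mathtt h_{s,p+2}$, the solution is $C^1$ with values in $\mathtt h_{s,p}$; this is the standard regularity theorem for $C^1$ perturbations of a strongly continuous semigroup \cite[Ch.~6, Thm.~1.5]{Pazy}. Then $\varpi(\dot u,\cdot)=dH(u)$ implies $\varpi(\dot y,\cdot)=d(D+G)(y)$, which is \eqref{yeq}. For general data, the integrated form of \eqref{yeq} follows by density and continuous dependence.

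$(ii)$ Resonant monomials commute with the norm. So \eqref{yeq}, \eqref{vf} and $|G|_\rho\le1/400$ show that $\|y(t)\|_{s,p}$ changes at rate at most $\delta\vartheta_*/60$ while $\|u(t)\|_{s,p}\le2\delta$. For $|t|\le1/\vartheta_*$, \eqref{near} then gives
\[
\|u(t)\|_{s,p}\le\big(1+\tfrac1{10}+\tfrac1{60}+\tfrac1{10}\big)\delta<2\delta .
\]
A continuity argument concludes the proof.
\end{proof}

\begin{lemma}{\bf (The quartic terms).}\label{lem:quartic}
In Theorem \ref{thm:bnf}, $|G_2|_\infty\le C$ with $C$ depending only on $F$. The resonant part of $G_2$ is $Z=\frac12\sum_{a,j}A_{aj}I_aI_j$, where $I_j=|u_j|^2$ and $A$ is real, symmetric, independent of $\kappa$ and $r$, has bounded entries, and satisfies \eqref{A}.
\end{lemma}

\begin{proof}
By \eqref{Gplus}, $G_2$ is the part of $Q=G_2^{(0)}+\frac12\{G_1^{(0)},S_1\}$ supported on $|\Omega|<\kappa$. For $\bj\in\cJ_2$ put $b=\sigma_3j_3+\sigma_4j_4$ and $\beta=\sigma_3\omega_{j_3}+\sigma_4\omega_{j_4}$. By \eqref{bracket} and
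\[
\frac1{2\omega_b}\sum_{\sigma=\pm1}\frac\sigma{\beta-\sigma\omega_b}=\frac1{\beta^2-\omega_b^2},
\]
we get
\[
Q=\sum_{\bj\in\cJ_2}\Big(F_4-\frac{9F_3^2}{2(\omega_b^2-\beta^2)}\Big)\frac{z_\bj}{\prod_i\sqrt{2\omega_{j_i}}}.
\]
These coefficients are bounded, by Lemma \ref{lem:div}$(i)$.

A resonant quartic monomial has the form $u_j\bar u_{j'}u_a\bar u_{a'}$ with $|j|=|j'|$, $|a|=|a'|$ and $j-j'=a'-a$. If $j=j'$, it equals $I_jI_a$. Otherwise $j'=a=-j$ and $a'=j$, and it equals $I_jI_{-j}$.

For $a\ne j$, the monomial $I_aI_j$ arises from $24$ tuples. The quantity $\omega_b^2-\beta^2$ equals each of $\tm$, $\Delta_j^+(a)$ and $\Delta_j^-(a)$ for eight of them. This gives \eqref{A}.
\end{proof}

\section{Times of stability}

We first record a consequence of Lemma \ref{lem:div}$(iii)$. Let $\tm\in\fM_\gamma$, and suppose that $\kappa\le\eps^{1/2}$ and $\eps^{1/4}\le\gamma^{r+1}$ for some $\eps>0$. Since $10n+45\le33n$ for $n\ge2$, every non-resonant $\bj\in\cJ_n$ with $2\le n\le r$ and $|\Omega(\bj)|<\kappa$ satisfies
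\begin{equation}\label{far}
\mu(\bj)\ge\eps^{-1/(132n)} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:sub}}
Put $\tL=\ln(1/\delta)$ and $\kappa=\delta^{1/2}$. Let $r$ be the smallest integer greater than $\tL^{(q-1)/(2q)}$. Let $C_0$ be the constant of Lemma \ref{lem:weights}$(ii)$. Since $r=O(\tL^{1/2})$, for $\delta$ small in terms of $s,q,\gamma,F$ we have
\[
18C_0\delta/\rho\le\delta^{1/4},\qquad\delta^{1/4}\le\gamma^{r+1},\qquad|F_3|\Theta_1\delta\le10^{-4}.
\]
Hence
\[
\vartheta(\bj)\le\delta^{n/4}\exp\Big(-\frac s2\,n^{1-q}\ln^q\mu(\bj)\Big),
\]
and Proposition \ref{prop:time} applies. Tuples of order $n>r$ contribute at most $e^{-r\tL/4}$ to $\vartheta_*$. By \eqref{far} with $\eps=\delta$, the others contribute at most $\exp(-\frac s2\,132^{-q}\tL^qr^{1-2q})$. Both $r\tL$ and $\tL^qr^{1-2q}$ are comparable with $\tL^{(3q-1)/(2q)}$. \qed

\subsection{Proof of Theorem \ref{thm:sob}}\label{sec:sob}
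Put $b=(p-1)/10$, so that $\eps=2^{-b}\delta/\delta_0\le2^{-b}$. Take $\kappa=\eps^{1/2}/2$, and let $r$ be the smallest integer greater than $\sqrt p$. Then $2\le r\le2\sqrt p$ and $r+1\le3\sqrt p$. So \eqref{small} gives $\eps^{1/4}\le\gamma^{r+1}$.

We have
\[
\frac{18\cdot2^{-b}\delta}\rho=\frac{36\,\delta_0}{\rho_0}\,r^2\eps^{1/2},\qquad
r^2\eps^{1/4}\le4p\,2^{-(p-1)/40}.
\]
The last expression is bounded uniformly in $p$. So we can choose $\delta_0$, depending only on $F$, such that $18\cdot2^{-b}\delta/\rho\le\eps^{1/4}$ and $|F_3|\delta_0\le10^{-4}$.

By Lemma \ref{lem:weights}$(i)$, $\Theta_1\le1$, and $\Theta\le\mu^{-2b}\le2^{-bn}\mu^{-b}$ for $n\ge2$. Therefore
\[
\vartheta(\bj)\le\eps^{n/4}\mu(\bj)^{-b}\qquad(n\ge2),
\]
and Proposition \ref{prop:time} applies. Tuples of order $n>r$ contribute at most $\eps^{\sqrt p/4}$ to $\vartheta_*$. By \eqref{far}, the others contribute at most $\eps^{n/4+b/(132n)}$. Finally,
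\[
\frac n4+\frac b{132n}\ge2\sqrt{\frac b{528}}=\sqrt{\frac{p-1}{1320}}\ge\frac{\sqrt{p-1}}{40},
\]
so $\vartheta_*\le\eps^{\sqrt{p-1}/40}$. \qed

\subsection{Proof of Corollary \ref{cor}}
Take $\bar\delta=\delta_0\inf_{p\ge1}2^{(p-1)/10}\gamma^{12\sqrt p}$. This number is positive and smaller than $\delta_0$. For $\delta\le\bar\delta$, condition \eqref{small} holds for every $p$. \qed

\subsection{Proof of Theorem \ref{thm:most}}
In this subsection $\|\cdot\|=\|\cdot\|_{0,p}$. Constants depend only on $p,\tm,\gamma,F$, and $\delta$ is small in terms of these. Let $R$ be the smallest integer $\ge p+3$, and set
\begin{gather*}
K=R(R+2)+2,\qquad N=13K+1,\\
\eta=\tfrac1{1280},\qquad M=\delta^{-\eta},\qquad\kappa=\delta^{1/12},\qquad\nu=\delta^{17/8}.
\end{gather*}

\medskip\noindent{\bf The exceptional set.}
Let $\mathcal K$ be the finite set of $k\in\Z^\Z$ with $|k|\le K$, $\Pi(k)\le M^5$ and support not contained in $\{0\}$. With $I(u)=(|u_j|^2)_{j\in\Z}$, define
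\[
\cE_\delta=\big\{u:\ |k\cdot(\omega+AI(u))|\le2\nu\ \text{ for some }k\in\mathcal K\big\}.
\]
This set is closed. For $k\in\mathcal K$, let $a\le N$ attain the maximum in Proposition \ref{prop:twist}. The quantity $k\cdot(\omega+AI)$ is affine in $|u_a|^2$, with slope $(Ak)_a$. So, for fixed values of the other coordinates, $k$ excludes a set of $u_a\in\C$ of area at most $C\nu\Pi(k)^{14}$. By Fubini's theorem and \eqref{summable}, the measure in $(i)$ is at most
\[
C\delta^{2N-2}\,\nu\,M^{80}\sum_k\Pi(k)^{-2}\le C\delta^{2N+1/16}.
\]
This proves $(i)$.

Now let $\|u(0)\|\le\delta$ and $u(0)\notin\cE_\delta$. Put
\begin{gather*}
\cU=\{I\in\ell^1(\Z,\R):\ \|I-I(u(0))\|_{\ell^1}<\delta^{9/4}\},\\
\Omega_\bj(I)=k(\bj)\cdot(\omega+AI).
\end{gather*}
We claim that, for every $\bj$ with at most $K$ entries, $k(\bj)\ne0$ and $\mu(\bj)\le M$,
\begin{equation}\label{nonres}
|\Omega_\bj(I)|\ge\nu\qquad\text{for all }I\in\cU .
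\end{equation}
If $|\Omega(\bj)|\ge1$ this is clear, since $|k(\bj)\cdot AI|\le C\delta^2$. Otherwise the support of $k(\bj)$ is not $\{0\}$, and Lemma \ref{lem:div}$(ii)$ shows that $k(\bj)\in\mathcal K$. Then \eqref{nonres} follows from the definition of $\cE_\delta$ and $\delta^{9/4}\ll\nu$.

\medskip\noindent{\bf Preliminary normal form.}
Apply Theorem \ref{thm:bnf} with $r=2$. Since $\Theta\le1$, we have $\vartheta\le(C\delta^{11/12})^n$. So Proposition \ref{prop:time}$(i)$ applies, and $y=\Psi(u)$ satisfies $\|y-u\|\le C\delta^2$. In particular
\begin{equation}\label{uy}
\sum_j\jj j^{2p}\,|I_j(y)-I_j(u)|\le C\delta^3 .
\end{equation}
Write
\[
G=Z+P+W,\qquad P=\sum_{n=3}^RG_n,\qquad W=(G_2-Z)+\sum_{n>R}G_n .
\]
The coefficients of $P$ are real, so $P_{\bar\bj}=P_\bj$. They satisfy
\begin{equation}\label{Pbound}
|P_\bj|\le C\kappa^{-n}\le C\delta^{11/4}\,\delta^{-n}.
\end{equation}
On the support of $G_2-Z$, Lemma \ref{lem:div}$(iii)$ gives $\mu^{65}\ge\gamma^3/\kappa$. Hence $\Theta\le C\delta^{(p-1)/780}$ there, by Lemma \ref{lem:weights}$(i)$. Using Lemmas \ref{lem:vf} and \ref{lem:quartic} for this part of $W$, and \eqref{vf} for the rest, we get for $\|y\|\le3\delta$
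\begin{equation}\label{Wbound}
\|X_W(y)\|\le C\delta^{3+(p-1)/780}+C\delta^{1+11(R+1)/12}\le C\delta^{3+\eta(p-1)}.
\end{equation}

\medskip\noindent{\bf Symbols.}
A \emph{symbol} is a permutation-invariant family $g=(g_\bj)$ of smooth functions $\cU\to\C$. It is indexed by tuples of orders $n\ge0$, with $n$ bounded in terms of $p$. We say that $g$ has \emph{size} $B$ if, for every $i\ge0$,
\[
\|d^ig_\bj(I)\|\le C_i\,B\,\nu^{-i}\delta^{-n}\jj{j_1^*}^{2p}\qquad(\bj\in\cJ_n,\ I\in\cU).
\]
Here $d^ig_\bj$ is measured as a multilinear form on $\ell^1$, and the $C_i$ are constants in the sense above. We call $g$ \emph{even} if $g_{\bar\bj}=g_\bj$, and \emph{odd} if $g_{\bar\bj}=-g_\bj$. We write
\[
[g](y)=\sum_\bj g_\bj(I(y))\,z_\bj(y).
\]

\begin{lemma}\label{lem:symb}
Let $g$ have size $B$, and let $\|y\|\le3\delta$ and $I(y)\in\cU$.

\noindent$(a)$ One has $|[g](y)|\le CB\delta^2$ and $|d[g](y)\zeta|\le CB\delta^{7/8}\|\zeta\|$. The terms with $\mu(\bj)>M$ contribute at most $CB\delta^2M^{1-p}$ to $[g](y)$.

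\noindent$(b)$ If $g$ is even, then $\{[g],P\}=[g']$ for an odd symbol $g'$ of size $B\delta^{21/8}$. The maximal order of $g'$ exceeds that of $g$ by at most $R+2$.
\end{lemma}

\begin{proof}
$(a)$ We have $\jj{j_1^*}^{2p}\le C\jj{j_1^*}^p\jj{j_2^*}^p$. Fix all entries except the two largest. These two then determine each other, up to the choice of signs, so Cauchy--Schwarz bounds their contribution by $C\|y\|^2$. Each remaining entry contributes $C\|y\|_{\ell^1}\le C\delta$. This gives the first bound.

If $\mu(\bj)>M$, insert the factor $(\mu/M)^{p-1}\ge1$ and use $\sum_j\jj j^{p-1}|y_j|\le C\|y\|$.

For the differential, the same argument bounds the derivatives of the monomials by $CB\delta\|\zeta\|$. The derivatives of the coefficients contribute at most $CB\delta^2\nu^{-1}\delta\|\zeta\|$, and $\delta^3/\nu=\delta^{7/8}$.

$(b)$ Consider the terms of order $n$ in $g$ and of order $n'$ in $P$. By the Leibniz rule, $g'$ is the symmetrization of two families.

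The first is \eqref{bracket} with $(g,P)$ in place of $(G,S)$, and has order $n+n'$. By zero momentum, the contracted index has modulus at most $n+1$ times the largest modulus in $\bj'$. So by \eqref{Pbound} this family has size $B\delta^{11/4}$.

The second comes from $\{g_\bj(I),z_{\bj'}\}=\ii\,dg_\bj(I)[k(\bj')]\,z_{\bj'}$. It attaches the coefficient $\ii\,dg_\bj[k(\bj')]P_{\bj'}$ to the tuple $(\bj,\bj')$, which has order $n+n'+2$. Its size is $B\delta^{11/4}\delta^2/\nu=B\delta^{21/8}$.

Reversing all signs changes $\sigma$ to $-\sigma$ in the first family, and $k(\bj')$ to $-k(\bj')$ in the second. Since $g$ and $P$ are even, both families are odd.
\end{proof}

\noindent{\bf Approximate integrals.}
Fix any real sequence $(e_j)$ with $|e_j|\le1$; no constant will depend on it. Let $g^0$ be the even symbol of order $0$ and size $1$, with constant coefficients, such that
\[
[g^0]=\sum_je_j\jj j^{2p}I_j .
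\]
We construct, for $1\le h\le R$, even symbols $g^h$ of size $\delta^{h/2}$ and order at most $h(R+2)$.

Given $g^h$, Lemma \ref{lem:symb}$(b)$ gives $\{[g^h],P\}=[f^h]$, where $f^h$ is odd and has size $\delta^{h/2+21/8}$. If $k(\bj)=0$, then $\bar\bj$ is a permutation of $\bj$, and hence $f^h_\bj=0$. For $h<R$ define
\[
g^{h+1}_\bj=\frac{f^h_\bj}{\ii\,\Omega_\bj(I)}\quad\text{if }k(\bj)\ne0\text{ and }\mu(\bj)\le M,\qquad g_\bj^{h+1}=0\quad\text{otherwise}.
\]
The tuples involved have at most $K$ entries, so \eqref{nonres} applies. As $\Omega_\bj$ is affine with bounded differential, $\|d^i(1/\Omega_\bj)\|\le C_i\nu^{-1-i}$. So $g^{h+1}$ has size $\delta^{h/2+21/8}/\nu=\delta^{(h+1)/2}$. It is even because $\Omega_{\bar\bj}=-\Omega_\bj$.

Put $E=\sum_{h=0}^R[g^h]$. Lemma \ref{lem:symb}$(a)$ for $h\ge1$, and a direct estimate for $h=0$, give
\begin{equation}\label{Ebound}
|E-[g^0]|\le C\delta^{5/2},\qquad|dE(y)\zeta|\le C\delta\|\zeta\| .
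\end{equation}

\medskip\noindent{\bf Conclusion.}
Consider the largest time interval around $0$ on which the solution exists, $\|u(t)\|<2\delta$ and $I(y(t))\in\cU$. By \eqref{uy} this interval is not empty. By \eqref{yeq}, $t\mapsto I(y(t))$ is $C^1$ in $\ell^1$, so we may differentiate $E(y(t))$ term by term. We have
\[
\{g_\bj(I)z_\bj,D+Z\}=-\ii\,\Omega_\bj(I)\,g_\bj(I)z_\bj .
\]
Therefore $\{[g^0],D+Z\}=0$, and $\{[g^{h+1}],D+Z\}$ cancels the terms of $[f^h]$ with $\mu\le M$. All the resulting series converge absolutely, and
\[
\frac d{dt}E(y)=\sum_{h<R}\big[f^h\mathbf 1_{\mu>M}\big](y)+[f^R](y)+dE(y)X_W(y).
\]
By Lemma \ref{lem:symb}$(a)$, \eqref{Wbound} and \eqref{Ebound},
\[
\Big|\frac d{dt}E(y)\Big|\le C\delta^{2+21/8}\big(M^{1-p}+\delta^{R/2}\big)+C\delta^{4+\eta(p-1)}\le C\delta^{4+\eta(p-1)}.
\]
For $|t|\le\delta^{-1-\eta p}$ it follows that $|E(y(t))-E(y(0))|\le C\delta^{3-\eta}$. Now use \eqref{Ebound}, and for the given $t$ choose $e_j$ to be the sign of $I_j(y(t))-I_j(y(0))$. We obtain
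\[
\sum_j\jj j^{2p}\,|I_j(y(t))-I_j(y(0))|\le C\delta^{5/2}.
\]
By \eqref{uy}, the same bound holds for $u$. In particular
\[
\|u(t)\|^2\le\delta^2+C\delta^{5/2},\qquad\|I(y(t))-I(u(0))\|_{\ell^1}\le C\delta^{5/2}.
\]
For small $\delta$ these bounds improve strictly on the conditions defining the interval. Hence the interval contains all $|t|\le\delta^{-1-\eta p}$, and $(ii)$ is proved. \qed

\appendix
\section{Technical lemmata}

\begin{lemma}\label{lem:zeros}
Let $\alpha_1,\dots,\alpha_d\ge0$ be distinct, let $c_1,\dots,c_d$ be nonzero reals, and let $t\in\R\setminus\Z$. Then $f(\tm)=\sum_ic_i(\alpha_i+\tm)^t$ has at most $d-1$ zeros in $(0,\infty)$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear. In general,
\[
\frac d{d\tm}\frac{f(\tm)}{(\alpha_1+\tm)^t}=\frac t{(\alpha_1+\tm)^{t+1}}\sum_{i\ge2}c_i(\alpha_1-\alpha_i)(\alpha_i+\tm)^{t-1},
\]
and the claim follows from Rolle's theorem and induction.
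\end{proof}

\begin{lemma}\label{lem:weights}
Let $\bj\in\cJ_n$ with $n\ge1$, and write $\mu=\mu(\bj)$.

\noindent$(i)$ If $s=0$, then $\Theta(\bj)\le((n+1)/\mu)^{p-1}\le1$. If moreover $n\ge2$, then $\Theta(\bj)\le\mu^{-(p-1)/5}$.

\noindent$(ii)$ If $s>0$, there is $C_0=C_0(s,q)$ such that $\Theta(\bj)\le C_0^n\exp\big(-\frac s2n^{1-q}\ln^q\mu\big)$.
\end{lemma}

\begin{proof}
$(i)$ Use $\jj{j_1^*}\le(n+1)\jj{j_2^*}$ and $n+1\le2^n\le\mu$. For $n\ge2$, use $n+1\le2^{4n/5}\le\mu^{4/5}$.

$(ii)$ By $(i)$, the polynomial part of the weight contributes a factor at most $1$. For integers $1\le b\le a$,
\[
\lambda(a+b)-\lambda(a)\le b\sup_{t\ge b}\frac{q\ln^{q-1}(2+t)}{2+t}\le C_q\ln^{q-1}(2+b)\le\tfrac12\lambda(b)+C_q' .
\]
The outer inequality is trivial for $b=0$. Starting from $a=j_2^*$, add $j_3^*,j_4^*,\dots$ one at a time. Since $j_1^*\le\sum_{i\ge2}j_i^*$, this gives
\[
\lambda(j_1^*)\le\lambda(j_2^*)+\tfrac12\sum_{i\ge3}\lambda(j_i^*)+C_q'n .
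\]
Finally, $\lambda(j)\ge\ln^q\jj j$, so $\sum_{i\ge3}\lambda(j_i^*)\ge n^{1-q}\ln^q\mu$ by convexity.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $\tm\in[1,2]$ and $j\in\Z\setminus\{0\}$. There is $x_j\in[-1,1]$ such that $\Delta_j^+(x_j)=0$, and $|\Delta_i^\sigma(x_j)|\ge1/(64j^2)$ for all $(i,\sigma)\in\Z\times\{\pm\}$ other than $(j,+)$.
\end{lemma}

\begin{proof}
Since $\Delta_{-i}^\pm(-x)=\Delta_i^\pm(x)$, we may assume $j\ge1$. The function $x\mapsto\omega(j+x)-\omega(j)-\omega(x)$ is negative at $0$. By convexity, its value at $3/4$ is at least $\omega(7/4)-\omega(1)-\omega(3/4)$. This quantity decreases with $\tm$ and exceeds $0.1$ at $\tm=2$. So the function has a zero $x=x_j\in(0,3/4)$. Since $\omega'(t)\le2t$ for $t\ge0$,
\[
1\le\omega(x)=\omega(j+x)-\omega(j)\le4jx,\qquad\text{so}\qquad x\ge\frac1{4j}.
\]

For this $x$, put $\phi(t)=\omega(t+x)-\omega(t)-\omega(x)$. Then $\phi$ is increasing on $\R$, $\phi(j)=0$, and
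\begin{align*}
\Delta_i^+(x)&=\phi(i)\,\big(\omega(i+x)+\omega_i+\omega(x)\big),\\
\Delta_i^-(x)&=-\phi(i-x)\,\big(\omega(i-x)+\omega_i-\omega(x)\big).
\end{align*}
In both lines the second factor is at least $2\sqrt\tm-\sqrt{\tm+1}>1/2$.

The points $i\ne j$, and all the points $i-x$, are at distance at least $\min\{x,1-x\}\ge1/(4j)$ from $j$. For $t\ge3/4$ we have $\omega''(t)\ge2t^2/\omega(t)\ge1/2$, and hence $\phi'(t)\ge x/2\ge1/(8j)$. Since $j-1/(4j)\ge3/4$, it follows that $|\phi(t)|\ge1/(32j^2)$ whenever $|t-j|\ge1/(4j)$. This proves the lemma.
\end{proof}

\end{document}
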